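\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\To}{\Rightarrow}
\newcommand{\Nd}{\mathsf{\Lambda 2}}
\newcommand{\PAL}{\mathsf{PAL}}
\newcommand{\Zt}{\mathsf{Z}_2}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\ctx}{\mathsf{ctx}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\nat}{\mathtt{nat}}
\newcommand{\bool}{\mathtt{bool}}
\newcommand{\tru}{\mathtt{tt}}
\newcommand{\fal}{\mathtt{ff}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\id}{\mathsf{id}}
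\newcommand{\eq}{\mathsf{eq}}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\none}{\mathsf{none}}
\newcommand{\some}{\mathsf{some}}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{The Strength of the Yoneda Equation in System F}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine how much of relational parametricity can be recovered from the Yoneda lemma. Add to System F the one equation schema which expresses the Yoneda isomorphism, or equivalently dinaturality. The resulting theory has no logic and no induction rule. We show that it nevertheless proves the same equations between predicates on the natural numbers as the parametricity logic of Plotkin and Abadi, and that these are the ones provable in full second order arithmetic. With the rules for initial algebras, which belong to the $\varepsilon$-theory of Pistone and Tranchini, the agreement with parametricity extends to all the types of G\"odel's System T. The main tool is a variant of the Dialectica interpretation that validates extensionality. We also show that the agreement does not extend to all polymorphic types, by giving a free theorem which the $\varepsilon$-theory cannot prove.
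\end{abstract}

\tableofcontents

\section{Introduction}

Many useful equalities between polymorphic programs are not $\beta\eta$-equalities. They depend on the idea that a polymorphic program treats all types alike, and there are two classical ways of making this idea precise. The first is \emph{relational parametricity} \cite{Reynolds}, the source of free theorems \cite{Wadler}. Its standard formalization is the logic $\PAL$ of Plotkin and Abadi \cite{PA}, a second order predicate logic with quantification over arbitrary relations. The second is \emph{dinaturality} \cite{BFSS,GSS}, which is purely equational. In System F (written $\Nd$), dinaturality amounts to the Yoneda isomorphism
\[
\forall X.(A\To X)\To F\tup{X}\ \equiv\ F\tup{A}\qquad (F\text{ positive in }X),
\]
and it can be condensed into a single schema, which we call the \emph{Yoneda equation}:
\begin{equation}\label{Y}\tag{Y}
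y\,A\,\id\,u\ \simeq\ y\,B\,u\,\id
\qquad\text{for }\ y:\forall X.(A\To X)\To(X\To B)\To C,\quad u:A\To B .
\end{equation}
Here $X$ is not free in $A,B,C$. We write $\yo$ for the theory generated by \eqref{Y} over $\beta\eta$.

Pistone and Tranchini \cite{PT} use the Yoneda isomorphism, together with its extensions to initial algebras and final coalgebras, to remove quantifiers from types and to compute program equivalence. The equations behind their isomorphisms form the \emph{$\varepsilon$-theory}. With $\ctx$ for contextual equivalence, we thus have a chain
\[
\beta\eta\ \subseteq\ \yo\ \subseteq\ \varepsilon\ \subseteq\ \PAL\ \subseteq\ \ctx .
\]
Their work raises the question of what is lost when parametricity is replaced by these equations. One would expect the loss to be large. Parametricity gives induction for every second order formula. Dinaturality only says that iteration commutes with maps of a very special form, and for this reason initial algebras are usually derived from stronger principles \cite{Uustalu,Voigt}. We show that on a large class of programs nothing is lost.

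\subsection{Where the Yoneda Equations Are Complete}

In the first part of the paper (Sections \ref{secYoneda}--\ref{secCons}) we turn proofs by parametricity into equational proofs.

\subparagraph*{Induction without an induction rule}
Let $\Zt$ be classical second order arithmetic with full comprehension, and let $|t|$ be the type erasure of $t$.

\begin{theorem}\label{thm:first}
For closed terms $t,u:\nat\To\dots\To\nat\To\bool$ the following are equivalent:
\begin{itemize}
\item[i.] $t\simeq_{\yo}u$;
\item[ii.] $t\simeq_{\varepsilon}u$;
\item[iii.] $\PAL$ proves $t=u$;
\item[iv.] $\Zt$ proves that $|t|$ and $|u|$ give $\beta\eta$-convertible results on all numerals.
\end{itemize}
\end{theorem}

For instance, the equation which states the consistency of Peano arithmetic follows from \eqref{Y} and $\beta\eta$ alone.

\subparagraph*{Programs of higher type}
Call \emph{G\"odel types} the types built from $\nat$ by $\To$.

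\begin{theorem}\label{thm:higher}
Let $A$ be a G\"odel type, or a closed type which is a retract of one under the $\varepsilon$-theory. For closed terms $t,u:A$, $\PAL$ proves $t=u$ if and only if $t\simeq_{\varepsilon}u$.
\end{theorem}

There is no bound on the order of $A$, and the terms and the proof may use all of $\Nd$. The natural tool for removing logic from a proof is the Dialectica interpretation, but it cannot interpret extensionality \cite{Howard}, which is an axiom of $\PAL$. We therefore change the interpretation. To realize an implication we no longer ask for a map on counterexamples. We ask for a map between \emph{sets} of counterexamples which sends the empty set to the empty set.

\subsection{Where They Are Not}

In the second part (Section \ref{secSep}) we show that some restriction on types is necessary.

\begin{theorem}\label{thm:sep}
There is an equation of type $\bool$, with one polymorphic free variable, which follows in $\PAL$ from the free theorem of that variable but does not belong to the $\varepsilon$-theory.
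\end{theorem}

So $\varepsilon\subsetneq\PAL$. The equation remains unprovable if all true equations of type $\nat\To\bool$ are added as axioms.

\subsection*{Preliminaries and Notations}

We work in $\Nd$ \`a la Church. A \emph{theory} is a set of equations $\Gamma\vdash t\simeq u:A$ that contains $\beta$ and $\eta$ and is closed under symmetry, transitivity, weakening, substitution and all term constructors, including $\lambda$ and $\Lambda$. We use the usual encodings of $A\times B$, $A+B$ and $\exists X.A$ (with constructor $\pack$), and
\[
0=\forall X.X,\quad 1=\forall X.X\To X,\quad \bool=\forall X.X\To X\To X,\quad \nat=\forall X.(X\To X)\To X\To X,
\]
with constructors $\star$, $\tru,\fal$ and $\zz,\sss$. For $x:\nat$, $f:A\To A$ and $a:A$ we write $f^{x}a$ for $xAfa$. A theory is \emph{consistent} if it omits $\tru\simeq\fal$, and $\ctx$ is the largest consistent theory.

Fix a variable $X$, and let $A\tup{C,D}$ be $A$ with $C$ at the negative and $D$ at the positive occurrences of $X$. For $i:C'\To C$ and $j:D\To D'$ the term $\Phi_A(i,j):A\tup{C,D}\To A\tup{C',D'}$ is given by $\Phi_X(i,j)=j$, $\Phi_Y(i,j)=\id$ and
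\[
\Phi_{A\To B}(i,j)=\lambda h.\Phi_B(i,j)\circ h\circ\Phi_A(j,i),\qquad
\Phi_{\forall Y.A}(i,j)=\lambda h.\Lambda Y.\Phi_A(i,j)(hY).
\]
It preserves identities and composition up to $\beta\eta$. If $X$ has only one polarity in $A$, we drop the unused argument.

The \emph{$\varepsilon$-theory} is the least theory closed under the two rules below, where $v:E\To E'$ and $F_1,\dots,F_n$ are positive in $X$.
\begin{itemize}
\item[$(\varepsilon_\mu)$] Let $t:\forall X.(F_1\To X)\To\dots\To(F_n\To X)\To B$ with $B$ positive in $X$.\\ If $v\circ e_k\simeq e_k'\circ\Phi_{F_k}(v)$ for all $k$, then $\Phi_B(v)(tE\vec e\,)\simeq tE'\vec e\,'$.
\item[$(\varepsilon_\nu)$] Let $t:\forall X.(X\To F_1)\To\dots\To(X\To F_n)\To B$ with $B$ negative in $X$.\\ If $\Phi_{F_k}(v)\circ e_k\simeq e_k'\circ v$ for all $k$, then $tE\vec e\simeq\Phi_B(v)(tE'\vec e\,')$.
\end{itemize}
These are the rules of \cite{PT} in uncurried form, allowed here at all types of $\Nd$. Equation \eqref{Y} follows from $(\varepsilon_\mu)$ with $n=1$ and $F_1$ constant.

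The formulas of $\PAL$ are built from $\bot$, $t=_Au$ and $R(t,u)$ by implication and by quantification over terms, types and relations $R\subset A\times B$. Any formula may be substituted for a relation variable. Given relations $\vec\sigma$ for the free variables of $A$, the relation $A[\vec\sigma]$ is defined by $X_i[\vec\sigma]=\sigma_i$ and
\begin{align*}
(A\To B)[\vec\sigma](f,f')&\iff\forall a,a'.\ A[\vec\sigma](a,a')\to B[\vec\sigma](fa,f'a'),\\
(\forall X.A)[\vec\sigma](f,f')&\iff\forall X,X'\ \forall R\subset X\times X'.\ A[\vec\sigma,R](fX,f'X').
\end{align*}
The axioms are reflexivity, substitution of equals, the $\beta\eta$-equations, extensionality for $\lambda$ and for $\Lambda$, and \emph{parametricity}: every $y:\forall X.A$ is related to itself when the free type variables are read as equality. We allow classical logic, which makes our theorems stronger. They also hold for the intuitionistic system.

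We use three facts from \cite{PA} (see also \cite{BM}). First, $A[=]$ is equality on $A$. Second, $\nat$ satisfies induction. Third, a positive type sends the graph of $v$ to the graph of $\Phi(v)$, and a negative type sends it to the converse of that graph. The third fact makes the $\varepsilon$-rules instances of parametricity, so $\varepsilon\subseteq\PAL$.

\section{The Yoneda Equation and Iteration}\label{secYoneda}

In this section we show that \eqref{Y} already contains a usable form of induction. Unless we say otherwise, $\simeq$ is any theory containing $\yo$.

\subsection{Elementary Consequences}

The first two lemmas are known (see \cite{BFSS,PA,Voigt}).

\begin{lemma}\label{lem:dinat}
Each of the following schemas generates $\yo$.
\begin{itemize}
\item[a.] The equation \eqref{Y}.
\item[b.] Dinaturality: $\Phi_A(\id,u)(xB)\simeq\Phi_A(u,\id)(xC)$ for $x:\forall X.A$ and $u:B\To C$.
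\item[c.] The Yoneda isomorphism: $yXi\simeq\Phi_F(i)(yA\,\id)$ for $y:\forall X.(A\To X)\To F$, with $F$ positive in $X$, and $i:A\To X$.
\end{itemize}
\end{lemma}
\begin{proof}
For (b), apply \eqref{Y} to $\Lambda X.\lambda ij.\Phi_A(i,j)(xX)$. For (c), apply the dinaturality equation of $y$ along $i$ to $\id$. For (a), take $F=(X\To B)\To C$ in (c).
\end{proof}

\begin{lemma}\label{lem:data}
Let $p$ be a variable of type $0$, $1$, $\bool$, $A\times B$, $A+B$ or $\exists X.A$. Two terms are equal if they become equal whenever $p$ is replaced by a constructor applied to fresh variables.
\end{lemma}
\begin{proof}
Each of these types has the form $D=\forall Z.C_1\To\dots\To C_n\To Z$, where $Z$ occurs in $C_i$ only as the result. For $k:C_i$ write $h\cdot k$ for $k$ followed by $h$. Dinaturality gives $h(pZ\vec k)\simeq pZ'(h\cdot\vec k)$. Let $\vec c$ be the constructors. Taking $h=\lambda q.qZ\vec k$ gives $(pD\vec c\,)Z\vec k\simeq pZ\vec k$, so $pD\vec c\simeq p$. Hence $hp\simeq pZ'(h\cdot\vec c\,)$ for every $h:D\To Z'$.
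\end{proof}

We use this lemma freely. It gives surjective pairing, reasoning by cases on Booleans, and definition of functions by pattern matching.

\begin{notation}
For Booleans $b,c$, let $b\oplus c$ be $\tru$ if $b$ and $c$ agree and $\fal$ otherwise. For a type $V$ let $V^{*}=V\To\bool$. With $\oplus$ taken pointwise, $V^*$ is an abelian group with neutral element $\top=\lambda v.\tru$, and $w\oplus w\simeq\top$.
\end{notation}

\subsection{Observable Fusion}

The free theorem of $\nat$ is the \emph{fusion law}: $h\circ f=g\circ h$ implies $h(f^xa)=g^x(ha)$. Read literally, dinaturality is the special case
\begin{equation}\label{eq:roll}
h\big((p\circ h)^xa\big)\simeq(h\circ p)^x(ha).
\end{equation}
We show that the general case follows, as far as Boolean tests can tell.

\begin{proposition}[observable fusion]\label{prop:fusion}
Let $f:A\To A$, $g:B\To B$ and $h:A\To B$ satisfy $h\circ f\simeq g\circ h$. Then for all $x:\nat$, $a:A$ and $\chi:B\To\bool$,
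\[
\chi(h(f^xa))\simeq\chi(g^x(ha)).
\]
\end{proposition}

We first treat two special cases.

\begin{lemma}\label{lem:iter}
\begin{itemize}
\item[i.] If $h$ is an isomorphism and $h\circ f\simeq g\circ h$, then $h(f^xa)\simeq g^x(ha)$.
\item[ii.] $(f\times g)^x\tup{a,b}\simeq\tup{f^xa,\,g^xb}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), take $p=f\circ h^{-1}$ in \eqref{eq:roll}. For (ii), let $P$ be a fresh type variable and $g_P=\lambda k.g\circ k$, an endomap of $P\To B$. Put
\[
r(P)=\pi_1\big((f\times g_P)^x\tup{a,\lambda p.b}\big)\ :\ A .
\]
Applying \eqref{Y} to $\Lambda P.\lambda ij.r(P)$ and to a function $0\To1$ gives $r(0)\simeq r(1)$. The projection $A\times(0\To B)\To A$ is an isomorphism which intertwines $f\times g_0$ and $f$. So $r(0)\simeq f^xa$ by (i). The map $\tup{a,k}\mapsto\tup{a,k\star}$ is an isomorphism which intertwines $f\times g_1$ and $f\times g$. So $r(1)\simeq\pi_1((f\times g)^x\tup{a,b})$. The second component is symmetric.
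\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fusion}]
We express the desired equation as a fixed point of a symmetry. Define $\kappa:B\To B^{**}$ and $\tilde g:B^{**}\To B^{**}$ by
\[
\kappa\, b=\lambda\chi.\chi b,\qquad \tilde g\,e=\lambda\chi.e(\chi\circ g).
\]
Then $\tilde g$ preserves $\oplus$ and $\tilde g\circ\kappa\simeq\kappa\circ g$. On $A\times B\times B^{**}$ consider $H=f\times g\times\tilde g$ and the involution
\[
\sigma\tup{a,b,e}=\tup{a,\ b,\ e\oplus\kappa(ha)\oplus\kappa\, b}.
\]
Since $g\circ h\simeq h\circ f$, both $H(\sigma\tup{a,b,e})$ and $\sigma(H\tup{a,b,e})$ equal $\tup{fa,\,gb,\,\tilde ge\oplus\kappa(h(fa))\oplus\kappa(gb)}$. The point $q=\tup{a,ha,\top}$ is fixed by $\sigma$. By Lemma \ref{lem:iter}(i), $H^xq$ is also fixed by $\sigma$. By Lemma \ref{lem:iter}(ii), $H^xq\simeq\tup{f^xa,\,g^x(ha),\,e}$ for some $e$. Comparing third components and cancelling $e$ gives $\kappa(h(f^xa))\simeq\kappa(g^x(ha))$. Now apply both sides to $\chi$.
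\end{proof}

\begin{example}
Let $m,n:\nat$ be variables. By \eqref{eq:roll}, $f^n$ commutes with $f$. So $\chi(f^n(f^ma))\simeq_\yo\chi(f^m(f^na))$, that is, addition is observably commutative.
\end{example}

\subsection{Equality of Numbers under the $\varepsilon$-Theory}

Under the $\varepsilon$-theory fusion holds without the test $\chi$, by $(\varepsilon_\mu)$ with $F_1=X$ and $F_2=1$. We only need the following consequences, which go back to equational arithmetic \cite{Goodstein}.

\begin{lemma}\label{lem:eq}
We have $\sss^x\zz\simeq_\varepsilon x$. Moreover, there is a term $\eq:\nat\To\nat\To\bool$ such that
\[
\eq\,x\,x\simeq_\varepsilon\tru,\qquad(\ite{\eq\,x\,x'}{x'}{x})\simeq_\varepsilon x .
\]
\end{lemma}
\begin{proof}
Fusion with $h=\lambda m.f^ma$ gives $f^{\sss^x\zz}a\simeq f^xa$, so $\sss^x\zz\simeq x$. Therefore $h\circ\sss\simeq g\circ h$ implies $hx\simeq g^x(h\zz)$, and a function on $\nat$ is determined by its iteration equations. Thus $\nat$ is an initial algebra. By Lambek's lemma $[\zz,\sss]:1+\nat\To\nat$ is invertible. So we have a case operator, with $\case\,\zz\,a\,k\simeq a$ and $\case\,(\sss x)\,a\,k\simeq kx$, and we may reason by cases on numbers. Define $\eq$ by iteration:
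\[
\eq\,\zz\,x'\simeq\case\,x'\,\tru\,(\lambda n.\fal),\qquad \eq\,(\sss x)\,x'\simeq\case\,x'\,\fal\,(\eq\,x).
\]
The functions $\lambda x.\eq\,x\,x$ and $\lambda x.\tru$ satisfy the same iteration equations, so they are equal. Next let $p$ be either $\lambda xx'.\ite{\eq\,x\,x'}{x'}{x}$ or $\lambda xx'.x$. By cases on $x'$, both choices satisfy
\[
p\,\zz\simeq\lambda x'.\zz,\qquad p\,(\sss x)\simeq\lambda x'.\case\,x'\,(\sss x)\,(\sss\circ p\,x).
\]
So the two functions $\lambda x.\tup{x,p\,x}$ satisfy the same iteration equations, and are equal.
\end{proof}

\section{An Extensional Dialectica Interpretation}\label{secDial}

We now have enough equations to interpret a second order logic. This logic has no equality predicate and no parametricity axiom. Both will be reconstructed in Section \ref{secCompl}.

\subsection{The Logic}

The formulas of $\Lg$ are
\[
\varphi::=[t]\ \mid\ R(t,u)\ \mid\ \varphi\to\varphi\ \mid\ \forall x^A.\varphi\ \mid\ \forall X.\varphi\ \mid\ \forall R\subset A\times B.\varphi ,
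\]
where $t:\bool$ in $[t]$, which is read ``$t$ is true''. We let $\bot=[\fal]$, and define the other connectives classically. \emph{Minimal logic} consists of the natural deduction rules for these connectives, with full comprehension, and a conversion rule for replacing terms by equal terms. \emph{Classical logic} adds $\neg\neg\varphi\to\varphi$.

For a G\"odel type $A=A_1\To\dots\To A_n\To\nat$, let $x\approx_Ax'$ be the formula $\forall\vec z.[\eq\,(x\vec z)\,(x'\vec z)]$. We consider the universal closures of the following axioms:
\begin{align}
&[\tru],\qquad\varphi(\tru)\to\varphi(\fal)\to\varphi(b),\tag{Bool}\\
&R(a,a')\to\big(\forall z,z'.\,R(z,z')\to R(fz,f'z')\big)\to R(f^xa,\,f'^{\,x}a'),\tag{Ind}\\
&x\approx_Ax'\to[\chi x\oplus\chi x']\qquad(A\text{ a G\"odel type},\ \chi:A\To\bool).\tag{Ext}
\end{align}

\begin{definition}
The systems $\Lg_0$, $\Lg_\yo$ and $\Lg_\varepsilon$ use classical logic, with conversion modulo $\beta\eta$, $\yo$ and $\varepsilon$ respectively. $\Lg_0$ has no axioms, $\Lg_\yo$ has (Bool) and (Ind), and $\Lg_\varepsilon$ has (Bool), (Ind) and (Ext).
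\end{definition}

The goal of this section is the following result.

\begin{theorem}\label{thm:dial}
Let $\mathsf T$ be $\yo$ or $\varepsilon$, and let $\Gamma\vdash t:\bool$. If $\Lg_{\mathsf T}$ proves $[t]$ in the context $\Gamma$, then $\Gamma\vdash t\simeq_{\mathsf T}\tru$.
\end{theorem}

\subsection{Witnesses and Defects}

To each formula $\varphi$ we attach a type $U_\varphi$ of \emph{witnesses}, a type $V_\varphi$ of \emph{challenges}, and a term $d_\varphi:U_\varphi\To V_\varphi^*$. We call $d_\varphi u$ the \emph{defect} of $u$. It records which challenges $u$ meets, so $u$ is a correct witness when its defect is $\top$.

\begin{notation}
For $F:U\To U'\times(V^*\To V'^*)$ let $F_1u$ and $F_2u$ be the two components of $Fu$. Let $\widehat F\,u\,w=F_2\,u\,w\oplus F_2\,u\,\top$. Note that $\widehat F\,u\,\top\simeq\top$.
\end{notation}

\begin{definition}
To each relation variable $R\subset A\times B$ assign fresh type variables $U_R,V_R$ and a fresh term variable $d_R:A\To B\To U_R\To V_R^*$. Then put
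\[
\begin{array}{l|l|l|l}
\text{formula}&U&V&d\\\hline
{[t]}&1&1&d\,u\,v=t\\
R(t,t')&U_R&V_R&d=d_R\,t\,t'\\
\varphi\to\psi&U_\varphi\To U_\psi\times(V_\varphi^*\To V_\psi^*)&U_\varphi\times V_\psi&d\,F\,\tup{u,v}=\big(d_\psi(F_1u)\oplus\widehat F\,u\,(d_\varphi u)\big)\,v\\
\forall x^A.\varphi&A\To U_\varphi&A\times V_\varphi&d\,F\,\tup{x,v}=d_\varphi\,(Fx)\,v\\
\forall X.\varphi&\forall X.U_\varphi&\exists X.V_\varphi&d\,F\,(\pack\,X\,v)=d_\varphi\,(FX)\,v
\end{array}
\]
The quantifier $\forall R$ is treated as the three quantifiers $\forall U_R\,\forall V_R\,\forall d_R$.
\end{definition}

The types $U_\varphi,V_\varphi$ do not depend on the terms in $\varphi$. The interpretation commutes with substitution of terms and types. Substituting $\theta(x,x')$ for $R$ corresponds, up to $\beta$, to substituting $U_\theta$, $V_\theta$ and $\lambda xx'.d_\theta$ for $U_R$, $V_R$ and $d_R$.

\begin{definition}
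Take fresh variables $u_i:U_{\varphi_i}$ and $w_i:V_{\varphi_i}^*$. A \emph{realizer} of the sequent $\varphi_1,\dots,\varphi_n\vdash\psi$ is a pair of terms $r:U_\psi$ and $c(\vec w):V_\psi^*$ such that
\[
c(\top,\dots,\top)\simeq\top\qquad\text{and}\qquad c(d_{\varphi_1}u_1,\dots,d_{\varphi_n}u_n)\simeq d_\psi r .
\]
Both terms may use the $u_i$ and the variables of the context, but $r$ may not use the $w_i$. We call these the \emph{first} and the \emph{second equation}.
\end{definition}

\begin{lemma}\label{lem:logic}
Realizable sequents are closed under the rules of minimal logic.
\end{lemma}
\begin{proof}
The $i$-th hypothesis is realized by $(u_i,w_i)$. Conversion only replaces defects by equal terms.

\emph{Introduction of $\to$.} Let $(r,c(\vec w,w))$ realize $\vec\varphi,\varphi\vdash\psi$, where $u,w$ are the variables for $\varphi$. Put
\[
F=\lambda u.\tup{r,\ \lambda w.c(\vec\top,w)},\qquad c'(\vec w)\tup{u,v}=\big(c(\vec w,d_\varphi u)\oplus c(\vec\top,d_\varphi u)\big)\,v .
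\]
Clearly $c'(\vec\top)\simeq\top$. The first equation for $c$ gives $\widehat F\,u\,w\simeq c(\vec\top,w)$. The second equation for $c$ then shows that, on the defects of the hypotheses, $c'$ is $d_{\varphi\to\psi}F$.

\emph{Elimination of $\to$.} Let $(F,c_1)$ realize $\vec\varphi\vdash\varphi\to\psi$ and let $(a,c_2)$ realize $\vec\varphi\vdash\varphi$. Put
\[
r=F_1a,\qquad c(\vec w)=\big(\lambda v.c_1(\vec w)\tup{a,v}\big)\oplus\widehat F\,a\,(c_2(\vec w)).
\]
On $\vec\top$ this is $\top\oplus\widehat Fa\top\simeq\top$. On the defects of the hypotheses it is
\[
d_\psi(F_1a)\oplus\widehat F\,a\,(d_\varphi a)\oplus\widehat F\,a\,(d_\varphi a)\simeq d_\psi r .
\]

\emph{Quantifiers.} Introduction of $\forall x$ sends $(r,c)$ to $(\lambda x.r,\ \lambda\tup{x,v}.c\,v)$. This is correct because $x$ is not free in the defects of the hypotheses. Elimination at $t$ sends $(r,c)$ to $(r\,t,\ \lambda v.c\tup{t,v})$. The rules for $\forall X$ are the same, with $\Lambda$ and $\pack$. The rules for $\forall R$ follow from these and from the remark on substitution.
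\end{proof}

\begin{lemma}\label{lem:axioms}
(Bool) and (Ind) are realizable in $\yo$ and in $\varepsilon$. (Ext) is realizable in $\varepsilon$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:logic} it is enough to realize each axiom as a sequent.

\emph{(Bool).} The pair $(\star,\top)$ realizes $[\tru]$. For $\varphi(\tru),\varphi(\fal)\vdash\varphi(b)$ take $r=\ite{b}{u_1}{u_2}$ and $c=\ite{b}{w_1}{w_2}$, and argue by cases on $b$.

\emph{(Ind).} Let $u_0$ and $F$ be the witness variables of the two hypotheses, and let $R\subset X\times X'$. Put $S=X\times X'\times U_R$ and $s_0=\tup{a,a',u_0}$. For $s=\tup{z,z',u}$ define
\[
Ds=d_R\,z\,z'\,u,\qquad Gs=\tup{fz,\ f'z',\ (Fzz')_1u},\qquad Ks=\widehat{Fzz'}\,u .
\]
The defect of the first hypothesis is $Ds_0$. After currying, the defect of the second is the function
\[
\delta:S\To V_R^*,\qquad\delta s=D(Gs)\oplus Ks\,(Ds).
\]
Given $w_0:V_R^*$ and $w_1:S\To V_R^*$, define an endomap of $S\times V_R^*$ by $H_{w_1}\tup{s,w}=\tup{Gs,\ w_1s\oplus Ksw}$. Put
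\[
r=\pi_3(G^xs_0),\qquad c(w_0,w_1)=\pi_2\big(H_{w_1}^x\tup{s_0,w_0}\big).
\]
We use Proposition \ref{prop:fusion} with the test $\chi\tup{s,w}=wv$, for a fresh variable $v$. Since $Ks\top\simeq\top$, the map $s\mapsto\tup{s,\top}$ intertwines $G$ and $H_{\lambda s.\top}$. This gives the first equation. By the definition of $\delta$, the map $s\mapsto\tup{s,Ds}$ intertwines $G$ and $H_\delta$. This gives
\[
c(Ds_0,\delta)\,v\simeq D(G^xs_0)\,v\simeq d_R\,(\pi_1(G^xs_0))\,(\pi_2(G^xs_0))\,r\,v .
\]
Finally, $\pi_1$ intertwines $G$ and $f$, and $\pi_2$ intertwines $G$ and $f'$. The last term is a Boolean, so two more uses of Proposition \ref{prop:fusion} turn it into $d_R\,(f^xa)\,(f'^{\,x}a')\,r\,v$. This is the second equation.

\emph{(Ext).} The defect of $x\approx_Ax'$ is $\lambda\tup{\vec z,\star}.\eq\,(x\vec z)\,(x'\vec z)$. Put $r=\star$ and
\[
m(w)=\lambda\vec z.\ \ite{w\tup{\vec z,\star}}{x'\vec z}{x\vec z},\qquad c(w)=\lambda v.\ \chi(m(w))\oplus\chi x'.
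\]
We have $m(\top)\simeq x'$, which gives the first equation. By Lemma \ref{lem:eq}, $m$ sends the defect of the hypothesis to $x$, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dial}]
Let $\varphi^{\neg}$ be $\varphi$ with each atom $R(t,u)$ replaced by $\neg\neg R(t,u)$. In minimal logic, (Bool) proves $\neg\neg[b]\to[b]$, because both instances $b=\tru$ and $b=\fal$ are immediate. By induction it proves $\neg\neg\varphi^\neg\to\varphi^\neg$ for every $\varphi$. So, as usual, $\varphi\mapsto\varphi^\neg$ sends classical derivations to minimal ones. The translated axioms follow from the original ones; for (Ind), substitute $\neg\neg R$ for $R$.

As $[t]^\neg=[t]$, Lemmas \ref{lem:logic} and \ref{lem:axioms} give a realizer $(r,c)$ of $\vdash[t]$. There are no hypotheses, so the two equations read $c\simeq\top$ and $c\simeq\lambda v.t$. Applying them to $\star$ gives $t\simeq\tru$.
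\end{proof}

\section{From Parametricity to Second Order Logic}\label{secCompl}

In this section we translate $\PAL$ into $\Lg_0$. The construction is the parametric completion of \cite{BFSS,RR}, carried out on typed terms. We give the details because Section \ref{secSep} uses them a second time.

A \emph{per} is a symmetric and transitive relation $E$ on a type. Its \emph{domain} consists of the $a$ with $E(a,a)$. A \emph{link} from $E$ to $E'$ is a relation $R$ between their domains such that $E;R;E'\subseteq R$. Each per is a link from itself to itself, its \emph{identity link}. An \emph{environment} $\rho$ assigns links to type variables. We write $\rho_1$ and $\rho_2$ for the environments of identity links on their sources and on their targets.

\begin{definition}\label{def:sem}
The relation $\sem A_\rho$ is defined by induction on $A$. Let $\sem X_\rho=\rho(X)$. For compound $A$,
\[
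\sem A_\rho(f,f')\iff\|A\|_\rho(f,f')\ \wedge\ \|A\|_{\rho_1}(f,f)\ \wedge\ \|A\|_{\rho_2}(f',f'),
\]
where
\begin{align*}
\|A\To B\|_\rho(f,f')&\iff\forall a,a'.\ \sem A_\rho(a,a')\to\sem B_\rho(fa,f'a'),\\
\|\forall X.A\|_\rho(f,f')&\iff\sem A_{\rho[R/X]}(fX,f'X')\ \text{ for all links $R$ between pers on any }X,X'.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:sem}
The following are provable in $\Lg_0$.
\begin{itemize}
\item[i.] $\sem A_{\rho_1}$ and $\sem A_{\rho_2}$ are pers, and $\sem A_\rho$ is a link between them. Taking the converse of each link in $\rho$ gives the converse of $\sem A_\rho$.
\item[ii.] $\sem{A[B/X]}_\rho=\sem A_{\rho[\sem B_\rho/X]}$.
\item[iii.] If $\Gamma\vdash t:A$, then substitutions related by $\sem\Gamma_\rho$ give instances of $t$ related by $\sem A_\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We use induction on $A$. The claims about converses and domains are immediate from the definition. Suppose $\sem A_{\rho_1}(f,g)$ and $\sem A_\rho(g,g')$. We show $\|A\|_\rho(f,g')$.

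If $A=B\To C$ and $\sem B_\rho(b,b')$, then $\sem B_{\rho_1}(b,b)$. So $\sem C_{\rho_1}(fb,gb)$ and $\sem C_\rho(gb,g'b')$, and we conclude by induction. If $A=\forall X.C$ and $R$ is a link with source $E$, use the first assumption at $E$ and the second at $R$, and conclude by induction.

Closure on the right is symmetric. The case $\rho=\rho_1$ gives symmetry and transitivity.

(ii) This is an induction on $A$, using (i) to identify the source and target of $\sem B_\rho$.

(iii) We use induction on $t$, for all $\rho$ at once. For an abstraction, the three conjuncts of Definition \ref{def:sem} come from the induction hypothesis at $\rho$, $\rho_1$ and $\rho_2$. For a type application $tB$, instantiate at the link $\sem B_\rho$ and use (ii). The other cases are immediate.
\end{proof}

For closed $A$ we omit the environment.

\begin{proposition}\label{prop:compl}
Let $t,u$ be closed terms of a closed type $A$. If $\PAL$ proves $t=_Au$, then $\Lg_0$ proves $\sem A(t,u)$.
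\end{proposition}
\begin{proof}
Give each type variable $X$ a per $E_X$, and let $\eta$ be the resulting environment of identity links. Translate $t=_Au$ as $\sem A_\eta(t,u)$. Let $\forall X$ range over types with a per, $\forall x^A$ over the domain of $\sem A_\eta$, and $\forall R\subset A\times B$ over links from $\sem A_\eta$ to $\sem B_\eta$.

By Lemma \ref{lem:sem}(iii), every term lies in the domain of its type and respects the pers of its free variables. Hence every translated formula is invariant under replacing a term by a related one, and a definable relation, restricted to the domains, is a link. With Lemma \ref{lem:sem}(ii), this validates the quantifier rules, reflexivity and substitution of equals. The $\beta\eta$-equations follow by conversion.

For extensionality of $\lambda$, suppose $t(x)$ and $u(x)$ are related for every $x$ in the domain. If $a$ and $a'$ are related, then $t(a)$ is related to $u(a)$, and $u(a)$ to $u(a')$ by Lemma \ref{lem:sem}(iii). For $\Lambda$, suppose $t(X)$ and $u(X)$ are related for every per on $X$. Given a link $R$, Lemma \ref{lem:sem}(iii) relates $u(X)$ to $u(X')$ over $R$. So Lemma \ref{lem:sem}(i) relates $t(X)$ to $u(X')$.

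Finally, let $\rho$ consist of the translations of some relations $\vec\sigma$. By induction on $A$, the translation of $A[\vec\sigma]$ agrees with $\sem A_\rho$ on elements of the domains, since there Definition \ref{def:sem} reduces to the clauses of $\PAL$. So the parametricity axiom translates to the statement that every $y$ in the domain of $\sem{\forall X.A}_\eta$ satisfies $\sem{\forall X.A}_\eta(y,y)$. This holds by definition.
\end{proof}

\section{Conservativity of Parametricity}\label{secCons}

The translation of the previous section only speaks about parametric elements. To return to $\Nd$ we must show that, at the relevant types, \emph{every} element is parametric. This is the role of the axioms (Ind) and (Ext).

\subsection{Predicates on the Natural Numbers}

\begin{lemma}\label{lem:natbool}
$\Lg_\yo$ proves $\sem\nat(x,x)$ and $\sem\bool(b,b')\to[b\oplus b']$.
\end{lemma}
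\begin{proof}
Unfold $\sem\nat(x,x)$ at a link $R$ from $E$ to $E'$. Each conjunct to be proved says that, for one of the relations $R$, $E$, $E'$, two maps which preserve it still preserve it when iterated $x$ times. These are instances of (Ind).

By (Bool), the formula $[b\oplus b']$ defines a per on $\bool$. Instantiate $\sem\bool(b,b')$ at its identity link and apply both sides to $\tru$ and $\fal$. The claim follows since $b\,\bool\,\tru\,\fal\simeq_\yo b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
The implications (i)$\To$(ii)$\To$(iii) are the inclusions $\yo\subseteq\varepsilon\subseteq\PAL$. Assume (iii). By Proposition \ref{prop:compl} and Lemma \ref{lem:natbool}, $\Lg_\yo$ proves $[t\vec x\oplus u\vec x]$ for free variables $\vec x:\nat$. By Theorem \ref{thm:dial}, $t\vec x\oplus u\vec x\simeq_\yo\tru$. Hence $t\vec x\simeq_\yo u\vec x$, and (i) follows by $\eta$. The equivalence of (iii) and (iv) uses standard arguments and is proved in Appendix \ref{appZ}.
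\end{proof}

In the next two corollaries we use the usual representation of primitive recursive predicates by terms of type $\nat\To\bool$. It involves only $\nat$, $\bool$ and products, and $\Zt$ proves it correct for each predicate.

\begin{corollary}
Every consistent theory which contains \eqref{Y} is undecidable, already at the type $\nat\To\bool$.
\end{corollary}
\begin{proof}
Let $t_e$ represent ``program $e$ has not output $1$ within $n$ steps''. If $e$ halts with output $0$, then $\Zt$ proves this for all $n$, so $t_e\simeq_\yo\lambda x.\tru$ by Theorem \ref{thm:first}. If $e$ halts with output $1$, this equation implies $\fal\simeq\tru$. These two sets of programs are recursively inseparable.
\end{proof}

In \cite{PT} it is left open whether $\varepsilon$ and $\ctx$ coincide on the fragment $\Nd^{\kappa\leq1}$ of types of finite characteristic, which contains $\nat$, $\bool$ and their products. Theorem \ref{thm:first} gives an explicit counterexample.

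\begin{corollary}
Let $t$ represent ``$n$ does not code a proof of a contradiction in $\Zt$''. Then $t$ and $\lambda x.\tru$ are contextually equivalent terms of $\Nd^{\kappa\leq1}$ which are not $\varepsilon$-equivalent.
\end{corollary}
\begin{proof}
The two terms agree on all numerals. So they are equal in a consistent theory (see Remark \ref{rem:standard}), and hence in $\ctx$. If they were $\varepsilon$-equivalent, $\Zt$ would prove its own consistency.
\end{proof}

\subsection{G\"odel Types}

\begin{lemma}\label{lem:godel}
For every G\"odel type $A$, $\Lg_\varepsilon$ proves $\sem A(x,x')\leftrightarrow x\approx_Ax'$.
\end{lemma}
\begin{proof}
For any $\varphi$, (Bool) proves $[b]\to\varphi(\ite{b}{x'}{x})\to\varphi(x')$. Substituting $\eq\,x\,x'$ for $b$ and using Lemma \ref{lem:eq}, we get
\begin{equation}\label{eq:leib}
x\approx_\nat x'\to\varphi(x)\to\varphi(x').
\end{equation}
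Together with $\eq\,x\,x\simeq\tru$, this makes $\approx_\nat$ an equivalence relation, and hence every $\approx_A$. Moreover, for $f:A\To B$ between G\"odel types,
\begin{equation}\label{eq:cong}
a\approx_Aa'\to fa\approx_Bfa',
\end{equation}
by (Ext) with $\chi=\lambda p.\eq\,(fp\vec z)\,(fa'\vec z)$.

We now use induction on $A$. Let $A=\nat$. If $x\approx x'$, then $\sem\nat(x,x')$ follows from Lemma \ref{lem:natbool} and \eqref{eq:leib}. Conversely, instantiate $\sem\nat(x,x')$ at the per $\approx_\nat$ and apply both sides to $\sss$ and $\zz$. This gives $\sss^x\zz\approx\sss^{x'}\zz$, which is $x\approx x'$ by Lemma \ref{lem:eq}.

For a function type, the induction hypothesis shows that $\|A\To B\|(f,f')$ is equivalent to $\forall a,a'.\,a\approx a'\to fa\approx f'a'$. By reflexivity, transitivity and \eqref{eq:cong}, this is equivalent to $f\approx f'$. In particular, the other two conjuncts of Definition \ref{def:sem} always hold.
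\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Suppose $\PAL$ proves $t=u$, and first let $A$ be a G\"odel type. By Proposition \ref{prop:compl} and Lemma \ref{lem:godel}, $\Lg_\varepsilon$ proves $[\eq\,(t\vec z)\,(u\vec z)]$. By Theorem \ref{thm:dial}, $\eq\,(t\vec z)\,(u\vec z)\simeq_\varepsilon\tru$. Lemma \ref{lem:eq} now gives $t\vec z\simeq_\varepsilon u\vec z$, so $t\simeq_\varepsilon u$.

If $j\circ i\simeq_\varepsilon\id$ exhibits $A$ as a retract of a G\"odel type, apply this to $i\,t$ and $i\,u$ and compose with $j$. The converse is the inclusion $\varepsilon\subseteq\PAL$.
\end{proof}

\begin{remark}
Retracts of G\"odel types are closed under $\To$ and include $\bool$. So two such types are isomorphic in $\PAL$, by closed terms, exactly when they are $\varepsilon$-isomorphic. The class also contains every closed type which the Yoneda isomorphisms of \cite{PT} convert into one of its members. An example is $\forall X.(X\To X)\To X\To(X\To\bool)\To\bool$, which converts into $(\nat\To\bool)\To\bool$.
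\end{remark}

\section{A Free Theorem beyond the $\varepsilon$-Theory}\label{secSep}

We now prove Theorem \ref{thm:sep}. Fix a type variable $S$ and let
\begin{gather*}
O\tup N=\forall Z.Z\To(N\To Z)\To Z,\qquad H\tup N=(N\To S)\To(S\To O\tup N)\To\bool,\\
T=\forall X.H\tup{X\To0}\To\bool .
\end{gather*}
Define $k_0:H\tup{0\To0}$ and $k_1:H\tup{1\To0}$ by
\[
k_0=\lambda fg.\ g\,(f\,\id)\,\bool\,\tru\,(\lambda n.\fal),\qquad k_1=\lambda fg.\tru .
\]
Our equation is
\begin{equation}\label{dag}\tag{$\dagger$}
y:T\ \vdash\ y\,0\,k_0\simeq y\,1\,k_1:\bool .
\end{equation}

\begin{lemma}\label{lem:free}
$\PAL$ proves \eqref{dag}.
\end{lemma}
\begin{proof}
By parametricity the type $0$ has no elements, so $1\To0$ has none. Let $R\subset0\times1$ be the empty relation. Then $\sigma=(X\To0)[R]$ is empty too. By the free theorem of $y$ at $R$, it is enough to show that $k_0$ and $k_1$ are related.

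Let $f,f'$ and $g,g'$ be related arguments, and let $s=f\,\id$. Then $gs$ and $g's$ are related by $O[\sigma]$. Instantiate this at the relation $\{(b,b')\mid b=\tru\}$. The arguments $\tru,\tru$ are related, and so are $\lambda n.\fal,\lambda n.\fal$, because $\sigma$ is empty. Hence $k_0fg=\tru=k_1f'g'$.
\end{proof}

It remains to build a model of the $\varepsilon$-theory which refutes \eqref{dag}. The idea is that $y$ may hand its argument a secret through $f$, and let $g$ misbehave only on that secret. When $X\To0$ is empty, $f$ cannot be called, so the misbehaviour is never seen.

\subsection{A Model of the $\varepsilon$-Theory}

Consider untyped terms over an infinite set of \emph{names} $a$:
\[
M::=x\mid\lambda x.M\mid MM\mid a\mid M\doteq M\mid\nu M .
\]
The \emph{values} are the abstractions and the names. Let $I=\lambda x.x$, $K=\lambda xy.x$, $K'=\lambda xy.y$, and let $\Omega$ be the usual divergent term. Closed terms are evaluated by the following rules.
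\begin{itemize}
\item $V\Downarrow V$ for values $V$. If $M\Downarrow\lambda x.P$ and $P[N/x]\Downarrow V$, then $MN\Downarrow V$.
\item If $M\Downarrow a$ and $N\Downarrow b$ are names, then $M\doteq N$ evaluates to $K$ if $a=b$, and to $K'$ otherwise.
\item Let $a,a_1,a_2$ be distinct names not in $M$. If $Maa_1a_2\Downarrow a_1$, then $\nu M\Downarrow K$. If $Maa_1a_2\Downarrow a_2$, then $\nu M\Downarrow K'$.
\end{itemize}
Derivations are invariant under permutations of names. So the choice of $a,a_1,a_2$ is irrelevant and evaluation is deterministic. Write $M\sim N$ if $M$ and $N$ have the same value or both have none. Then $(\lambda x.M)N\sim M[N/x]$, and $M\sim M'$ implies $MN\sim M'N$.

From now on, a per is a symmetric and transitive relation on closed terms which is closed under $\sim$. A \emph{morphism} $E\to E'$ is a term that sends related terms to related terms. Two morphisms are equal if their results are related. The \emph{graph} of an isomorphism $v:E\to E'$ is the link $\{(a,b)\mid E(a,a),\ E'(va,b)\}$.

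We interpret types by Definition \ref{def:sem} with two changes: type applications are erased, and \emph{all links are required to be graphs of isomorphisms}. This follows \cite{FRR}. Lemma \ref{lem:sem}(i) keeps its proof. Parts (ii) and (iii), for erased terms, keep theirs once we know the following, which is proved in Appendix \ref{appIso}.

\begin{lemma}\label{lem:iso}
If $\rho$ consists of graphs of isomorphisms, then $\sem A_\rho$ is the graph of an isomorphism.
\end{lemma}

An equation is \emph{valid} if, in every environment of identity links, related substitutions make the erasures of its two sides related. The argument given for the equality axioms in Proposition \ref{prop:compl} shows that valid equations form a theory. In particular the erased terms $\Phi_F$ act as functors on pers and morphisms. We write $F(E)$ for the per obtained by reading $X$ as $E$.

\begin{proposition}\label{prop:model}
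Valid equations are closed under $(\varepsilon_\mu)$ and $(\varepsilon_\nu)$.
\end{proposition}
\begin{proof}
Fix an environment and a substitution, so that $E,E'$ are pers and $v,e_k,e_k'$ are morphisms satisfying the premises.

\emph{Isomorphisms.} Suppose first that $v$ is an isomorphism. Apply Lemma \ref{lem:sem}(iii) to $\Phi_F$, with $I$ on one side and $v$ on the other. For positive $F$, this shows that the interpretation of $F$ at the graph of $v$ relates each $m$ to $\Phi_F(v)m$. By Lemma \ref{lem:iso} it is therefore the graph of $\Phi_F(v)$. For negative $F$ it is, in the same way, the converse of that graph. The premises then say that $e_k$ and $e_k'$ are related over the graph of $v$. So $t\vec e$ and $t\vec e\,'$ are related, which is the conclusion.

In general we replace $E$ and $E'$ by isomorphic pers $Q$ and $Q'$ whose operations are given by \emph{the same} terms $o_k$.

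\emph{The rule $(\varepsilon_\mu)$.} Use the untyped pairs $\tup{a,b}=\lambda z.zab$, with projections $\pi_1,\pi_2$. Let $Q'(p,q)$ mean $E'(\pi_2p,\pi_2q)$. Let $Q(p,q)$ mean
\[
E(\pi_1p,\pi_1q),\qquad E'(\pi_2p,v(\pi_1p)),\qquad E'(\pi_2q,v(\pi_1q)).
\]
Then $\pi_1:Q\to E$ and $\pi_2:Q'\to E'$ are isomorphisms, with inverses $\lambda a.\tup{a,va}$ and $\lambda b.\tup{\Omega,b}$. As a morphism $Q\to E'$, $\pi_2$ equals $v\circ\pi_1$. Put
\[
o_k=\lambda w.\tup{e_k(\Phi_{F_k}(\pi_1)w),\ e_k'(\Phi_{F_k}(\pi_2)w)} .
\]
This is a morphism $F_k(Q')\to Q'$, and $\pi_2$ carries it to $e_k'$. For $w$ in the domain of $F_k(Q)$, the premise gives, in $E'$,
\[
e_k'(\Phi_{F_k}(\pi_2)w)=e_k'(\Phi_{F_k}(v)(\Phi_{F_k}(\pi_1)w))=v(e_k(\Phi_{F_k}(\pi_1)w)).
\]
So $o_k$ is also a morphism $F_k(Q)\to Q$, and $\pi_1$ carries it to $e_k$. The term $m=t\vec o$ thus lies in the domains of both $B(Q)$ and $B(Q')$. By the case of isomorphisms, $\Phi_B(\pi_1)m=t\vec e$ in $B(E)$ and $\Phi_B(\pi_2)m=t\vec e\,'$ in $B(E')$. Viewing $m$ in $B(Q)$, we also have $\Phi_B(\pi_2)m=\Phi_B(v)(\Phi_B(\pi_1)m)$ in $B(E')$. The conclusion follows.

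\emph{The rule $(\varepsilon_\nu)$.} Let $\iota_1=\lambda alr.la$, $\iota_2=\lambda blr.rb$ and $j=\lambda p.p\,v\,I$. Let $Q$ be the closure under $\sim$ of $\{(\iota_1a,\iota_1a')\mid E(a,a')\}$. The domain of $Q'$ consists, up to $\sim$, of the $\iota_1a$ with $E(a,a)$ and the $\iota_2b$ with $E'(b,b)$. On this domain let $Q'(p,q)$ mean $E'(jp,jq)$. Then $\iota_1:E\to Q$ and $\iota_2:E'\to Q'$ are isomorphisms, with inverses $\lambda p.pII$ and $j$. As a morphism $E\to Q'$, $\iota_1$ equals $\iota_2\circ v$. Put
\[
o_k=\lambda p.\ p\ \big(\lambda a.\Phi_{F_k}(\iota_1)(e_ka)\big)\ \big(\lambda b.\Phi_{F_k}(\iota_2)(e_k'b)\big).
\]
This is a morphism $Q\to F_k(Q)$ which corresponds to $e_k$ under $\iota_1$. By the premise, $\Phi_{F_k}(\iota_1)(e_ka)=\Phi_{F_k}(\iota_2)(e_k'(va))$ in $F_k(Q')$. So on $Q'$ the term $o_k$ is the morphism $\Phi_{F_k}(\iota_2)\circ e_k'\circ j$, which corresponds to $e_k'$ under $\iota_2$. For $m=t\vec o$, the case of isomorphisms gives $t\vec e=\Phi_B(\iota_1)m$ in $B(E)$ and $t\vec e\,'=\Phi_B(\iota_2)m$ in $B(E')$. Viewing $m$ in $B(Q')$, we also have $\Phi_B(\iota_1)m=\Phi_B(v)(\Phi_B(\iota_2)m)$ in $B(E)$. The conclusion follows.
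\end{proof}

The model is consistent. More precisely, instantiating $\bool$ at a per with two classes shows:
\begin{equation}\label{eq:boolfact}
\text{if $\sem\bool(p,p')$ and $a_1\neq a_2$, then $pa_1a_2$ and $p'a_1a_2$ evaluate to the same $a_i$.}
\end{equation}

\begin{remark}\label{rem:standard}
Let $x$ lie in the domain of $\sem\nat$. Instantiating $x$ at the restriction of $\sem\nat$ to the classes of numerals shows that $\sss^x\zz$ is related to a numeral. By Lemma \ref{lem:eq}, so is $x$. Hence every equation of type $\nat\To\bool$ between closed terms which agree on all numerals is valid.
\end{remark}

\subsection{A Non-Parametric Element}

Interpret $S$ as the per which relates two terms when they evaluate to the same name. Let $\none=K$ and $\some=\lambda zh.hI$, and put
\[
f_a=\lambda z.a,\qquad g_a=\lambda b.(b\doteq a)\,\some\,\none,\qquad g_\bullet=\lambda b.(b\doteq b)\,\none\,\none .
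\]
Our element is
\[
\mathsf m=\lambda k.\ \nu\big(\lambda x.\ k\ (\lambda z.x)\ (\lambda b.(b\doteq x)\,\some\,\none)\big).
\]
Thus, for distinct names $a,a_1,a_2$ not in $k$, the term $\mathsf mk$ evaluates to $K$ if $kf_ag_aa_1a_2\Downarrow a_1$, and to $K'$ if $kf_ag_aa_1a_2\Downarrow a_2$.

\begin{lemma}\label{lem:secret}
Let $a,a_1,a_2$ be distinct names not in $k$. If $k\,\Omega\,g_\bullet\,a_1a_2\Downarrow a_i$, then $k\,f_a\,g_a\,a_1a_2\Downarrow a_i$.
\end{lemma}
\begin{proof}
Let $\prec$ be the least relation on terms such that:
\begin{enumerate}
\item it is reflexive on variables and on names other than $a$, and is preserved by all term constructors;
\item $\Omega\prec M$ for every closed $M$;
\item $(M\doteq M)\,\none\,\none\prec(M'\doteq a)\,\some\,\none$ whenever $M\prec M'$.
\end{enumerate}
It is preserved by substituting related closed terms. We show that, for closed terms, $M\prec M'$ and $M\Downarrow V$ imply $M'\Downarrow V'$ for some $V'$ with $V\prec V'$. The proof is by induction on the height of the evaluation. Note that values are related only by clause 1.

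Clause 2 cannot apply to $M$, since $\Omega$ has no value. In clause 3, the tested term evaluates to a name $c$, and $V=\none$. By induction the tested term on the right also evaluates to $c$, and $c\neq a$. So $M'\Downarrow\none$. In clause 1, apply the induction hypothesis to the premises of the evaluation rule. For $\nu$, first permute the three fresh names so that they avoid $a$ and $M'$.

The lemma follows since $k\,\Omega\,g_\bullet\,a_1a_2\prec k\,f_a\,g_a\,a_1a_2$.
\end{proof}

\begin{lemma}\label{lem:element}
$\mathsf m$ lies in the domain of $\sem T$.
\end{lemma}
\begin{proof}
The per $\sem0$ is empty, and two isomorphic pers are both empty or both nonempty. So at the graph of any isomorphism, $\sem{X\To0}$ is the identity link of either the total per or the empty per. By Lemma \ref{lem:sem}(ii) it is enough to take $N$ total or empty, take $k,k'$ related in $\sem{H\tup N}$, and show that $\mathsf mk$ and $\mathsf mk'$ both evaluate to $K$ or both to $K'$. Choose $a,a_1,a_2$ fresh for $k$ and $k'$.

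If $N$ is total, then $\none$ and $\some$ lie in the domain of $\sem{O\tup N}$. So $f_a$ and $g_a$ are legal arguments, $kf_ag_a$ and $k'f_ag_a$ are related in $\sem\bool$, and \eqref{eq:boolfact} concludes.

If $N$ is empty, then $\Omega$ and $g_\bullet$ are legal arguments. By \eqref{eq:boolfact}, $k\Omega g_\bullet a_1a_2$ and $k'\Omega g_\bullet a_1a_2$ evaluate to the same $a_i$, and Lemma \ref{lem:secret} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
$\PAL$ proves \eqref{dag} by Lemma \ref{lem:free}. In the model, substitute $\mathsf m$ for $y$, as Lemma \ref{lem:element} allows. We have $|k_0|f_ag_a\sim\some\,K\,(\lambda n.K')\sim K'$ and $|k_1|f_ag_a\sim K$. So $\mathsf m|k_0|\Downarrow K'$ and $\mathsf m|k_1|\Downarrow K$, and by \eqref{eq:boolfact} the equation is not valid. By Proposition \ref{prop:model} it is not in the $\varepsilon$-theory. By Remark \ref{rem:standard} this remains so after adding all true equations of type $\nat\To\bool$.
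\end{proof}

\section{Conclusion}

\subparagraph*{Related Work}
Dinaturality was derived from parametricity in \cite{PA}. We know of no earlier converse for equational derivability. Pistone \cite{Pistone} compares the two notions as properties of closed terms at positive types, and Neumann \cite{Neumann} observes that the free theorem of a higher order type need not have the form of strong dinaturality. Equation \eqref{Y} is essentially Voigtl\"ander's ``conjuring lemma'' \cite{Voigt}. He notes that it yields only the instance \eqref{eq:roll} of fusion, and Proposition \ref{prop:fusion} shows that Boolean tests cannot see the difference. The step $r(0)\simeq r(1)$ in Lemma \ref{lem:iter} is the axiom C of \cite{LMS}. Reading truth as invariance under a symmetry recalls L\"auchli's realizability \cite{Lauchli}. Using a group operation to replace an induction rule by equations recalls Lambek's use of Mal'cev operations \cite{Lambek}.

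The closest earlier result to Theorem \ref{thm:first} is Girard's extension \cite{Girard} of G\"odel's interpretation \cite{Godel} to second order arithmetic. Its target has an induction rule, and the interpreted logic has no parametricity. We take from it the treatment of second order quantifiers. Appendix \ref{appZ} follows the argument of his representation theorem (see also \cite{WadlerGR}). Our clause for implication can be compared with that of Diller and Nahm \cite{DN}, who map a challenge to a finite set of challenges. Luckhardt's elimination of extensionality \cite{Luckhardt} gives conservativity when the free variables have type level at most one, whereas Theorem \ref{thm:higher} has no such bound.

The model of Section \ref{secSep} builds on Freyd, Robinson and Rosolini \cite{FRR}, who showed that for pers invariance under isomorphisms already implies dinaturality. The operator $\nu$ is a restricted form of Odersky's local names \cite{Odersky}.

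\subparagraph*{Future Work}
Two questions remain open. First, we do not know whether $\yo$ and $\varepsilon$ coincide on G\"odel types, or even whether $\sss^x\zz\simeq_\yo x$. Second, Theorem \ref{thm:higher} does not cover all closed types of finite characteristic in the sense of \cite{PT}. Extending it would require Lemma \ref{lem:godel} for arbitrary nested $\mu,\nu$-types, together with an analogue of the selection equation of Lemma \ref{lem:eq}.

\appendix

\section{Parametricity and Second Order Arithmetic}\label{appZ}

We prove the equivalence of (iii) and (iv) in Theorem \ref{thm:first}. To lighten notation we take a single argument, and write $\overline n$ for the $n$-th numeral.

\paragraph{From (iii) to (iv).}
Interpret $\Lg_0$ in $\Zt$ as follows. Type variables range over codes of types. Term variables range over codes of possibly open terms of the right type. Relation variables range over sets of pairs of terms which are closed under $\beta\eta$-conversion. The atom $[t]$ means that $t$ converts to $\tru$.

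All rules of $\Lg_0$ are sound: every formula defines a relation closed under conversion, and $[\fal]$ is refuted by the Church--Rosser theorem. By Proposition \ref{prop:compl}, $\Zt$ proves the interpretation of $\sem{\nat\To\bool}(t,u)$. By Lemma \ref{lem:sem}(iii) for $\zz$ and $\sss$, and induction on $n$, it proves $\sem\nat(\overline n,\overline n)$ for all $n$. Hence it proves $\sem\bool(t\overline n,u\overline n)$ for all $n$.

Instantiate this at the per of conversion on a type variable $X$, and apply both sides to two variables $p,q:X$. Then $t\overline nXpq$ and $u\overline nXpq$ are convertible. Erasing types and using $\eta$ gives (iv).

\paragraph{From (iv) to (iii).}
We reason in $\PAL$. If $\tru=\fal$, then all terms of a given type are equal and we are done. Otherwise $\nat$ satisfies the Peano axioms, and with comprehension it interprets $\Zt$. So we may assume the statement in (iv), with untyped terms coded as elements of $\nat$.

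Call a relation $R\subset\nat\times X$ \emph{stable} if it is closed under conversion in its first argument. Given stable relations $R_X$ for the type variables, define $c\Vdash_Aa$ by
\begin{align*}
c\Vdash_Xa&\iff R_X(c,a),\\
c\Vdash_{A\To B}f&\iff\forall c',a.\ c'\Vdash_Aa\to cc'\Vdash_Bfa,\\
c\Vdash_{\forall X.A}f&\iff\forall X\ \forall R_X\text{ stable}.\ c\Vdash_AfX .
\end{align*}
Each $\Vdash_A$ is stable, and the definition commutes with substitution of types. By the usual induction on typing derivations, $\PAL$ proves $|t|\Vdash t$ for each fixed closed term $t$. Applying this to $\zz$ and $\sss$, induction on $n$ gives $\overline n\Vdash_\nat n$. So $|t|\overline n\Vdash_\bool tn$ and $|u|\overline n\Vdash_\bool un$.

Now let $R(c,b)$ say that either $b=\tru$ and $c$ converts to $K$, or $b=\fal$ and $c$ converts to $K'$. Instantiating at $R$ gives $R(|t|\overline nKK',\,tn)$ and $R(|u|\overline nKK',\,un)$. The two codes are convertible by (iv), while $K$ and $K'$ are not. Hence $tn=un$ for all $n$, and $t=u$ by extensionality.

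\section{The Action of Types on Isomorphisms}\label{appIso}

We prove Lemma \ref{lem:iso}. Let $\rho(X_i)$ be the graph of $f_i$, with inverse $g_i$. Define untyped terms by
\begin{gather*}
X_i\{\vec f;\vec g\}=f_i,\qquad
(\forall X.A)\{\vec f;\vec g\}=A\{\vec f,I;\vec g,I\},\\
(A\To B)\{\vec f;\vec g\}=\lambda ha.\,B\{\vec f;\vec g\}\big(h(A\{\vec g;\vec f\}a)\big).
\end{gather*}
We show two claims together, by induction on $A$:
\begin{itemize}
\item[(a)] $\sem A_\rho$ is the graph of the isomorphism $A\{\vec f;\vec g\}$, whose inverse is $A\{\vec g;\vec f\}$;
\item[(b)] $\sem A_\rho;\sem A_{\rho'}=\sem A_{\rho;\rho'}$ for composable $\rho$ and $\rho'$.
\end{itemize}
Both are clear for variables. Let $A$ be compound.

\emph{The inclusion $\subseteq$ in (b).} For $A=B\To C$, a pair related by $\sem B_{\rho;\rho'}$ factors through an intermediate argument, by (b) for $B$. The results then compose, by (b) for $C$. For $A=\forall X.C$ and a link $R$ with target $Q'$, write $(\rho;\rho')[R/X]=\rho[R/X];\rho'[Q'/X]$ and use (b) for $C$. In both cases the domain conditions are inherited.

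Composing $\rho$ with its converse, in either order, gives $\rho_1$ and $\rho_2$. So this inclusion shows that $\sem A_\rho$ is a partial bijection between equivalence classes.

\emph{Claim (a).} Let $m$ lie in the domain of $\sem A_{\rho_1}$, and let $m'=A\{\vec f;\vec g\}m$. We show $\sem A_\rho(m,m')$.

For $A=B\To C$, the term $m'$ is a composite of three morphisms, so it lies in the domain of $\sem A_{\rho_2}$. If $\sem B_\rho(b,b')$, then $B\{\vec g;\vec f\}b'$ is related to $b$ by (a) for $B$. So $\sem C_\rho(mb,m'b')$ by (a) for $C$.

For $A=\forall X.C$, claim (a) for $C$ gives $\sem C_{\rho[Q/X]}(m,m')$ for every per $Q$, with the same $m'$. Let $R$ be a link from $Q$ to $Q'$. Composing $\sem C_{\rho_1[R/X]}(m,m)$ with $\sem C_{\rho[Q'/X]}(m,m')$ gives $\sem C_{\rho[R/X]}(m,m')$. Composing the converse of $\sem C_{\rho[Q/X]}(m,m')$ with this gives $\sem C_{\rho_2[R/X]}(m',m')$. Together these give $\sem A_\rho(m,m')$.

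The same argument applies to the converse of $\rho$. So $\sem A_\rho$ is a bijection between classes, computed in the two directions by the two terms. This proves (a). Finally, both sides of (b) are now bijections between the same classes, so the inclusion is an equality.

\end{document}
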